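\documentclass[aps,prl,showpacs,twocolumn]{revtex4}
\usepackage{amsmath, amssymb}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\rh}{\hat{\varrho}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Complete moment conditions for multipartite continuous-variable
entanglement and their rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient moment conditions are derived for every convex type
of multipartite separability, for states that obey Carleman's condition. They
detect bound entanglement and genuine multipartite entanglement. For states
with phase-space tails $\exp(-c|\alpha|^s)$, the entanglement that escapes
level $d$ of the hierarchy is shown to decay as $\exp(-Cd^{s-1})$ for
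$1<s\leqslant2$, as $d^{-c^2/(2\pi)+o(1)}$ for $s=1$, and not at all for
$s<1$. For $1\leqslant s<2$ the exact leading constant is obtained, and no
criterion based on the same moments can improve it. A state with nonpositive
partial transposition is also given that is determined by its moments and yet
has no negative Shchukin-Vogel minor.
\end{abstract}

\pacs{03.67.Mn, 03.65.Ud, 42.50.Dv}

\maketitle

Entanglement shared by many bosonic modes underlies quantum communication and
computation with continuous variables (cv), for a review see~\cite{review}. It
is commonly verified through moments of the field operators, of which an
experiment provides only finitely many. One should therefore know which kinds
of entanglement the moments can reveal, and how high their order has to be.

Gaussian states are well understood. Their separability with respect to a
fixed partition is decided by the covariance matrix~\cite{simon,werner}. It was
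recently conjectured~\cite{lesk} and proved~\cite{gaussgme} that a Gaussian
state which is entangled across every bipartition is genuinely multipartite
entangled, i.e., it is not a mixture of states separable across different
bipartitions. For general states these two notions differ, and moment criteria
for the stronger one, such as those of Ref.~\cite{gme}, are only sufficient.

Shchukin and Vogel expressed the positivity of partial transposition (PPT) by a
hierarchy of minors of a matrix of moments, first for two modes~\cite{sv05} and
then for all partial transpositions of a multi-mode state~\cite{sv06}. This
approach addresses neither PPT (bound) entanglement nor genuine multipartite
entanglement. Miranowicz \textit{et al.}~\cite{mphh} observed that a truncated
matrix of moments can be read as a finite-dimensional state, which is separable
whenever the cv state is. They left open whether this detects PPT entangled
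states. The obstacle is that the factors in a separable decomposition of the
matrix need not be matrices of moments.

Some restriction on the state is unavoidable. Moments determine a state under
growth conditions~\cite{keyl}, but not in general~\cite{aharonov}. Recently
Ma~\cite{ma} constructed entangled states that share all their moments with
separable ones, so that even the conditions of Refs.~\cite{sv05,sv06} are not
always sufficient for PPT. For states on which these conditions do work, no
rate of convergence is known to us.

In this paper we show that, under a mild growth condition, the matrices of
moments have exactly the same separability properties as the state. This
answers the question of Ref.~\cite{mphh} and extends the result of
Ref.~\cite{sv06} from PPT to every convex type of multipartite separability.
Our main result gives the rate of convergence of this hierarchy, with a
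matching bound on all other moment criteria. Finally we show by an example that
the growth condition cannot be replaced by the requirement that the moments
determine the state.

Let us begin with the notions of separability, for $n\geqslant2$ parties. A
\emph{class} $\cC$ assigns to each $n$-tuple of separable Hilbert spaces a
convex cone of nonnegative trace-class operators on their tensor product. We
require that the cones are closed in trace norm, that they contain all product
states, and that
\begin{equation}\label{eq:filter}
  \hat X\in\cC\ \Rightarrow\ \hat F\hat X\hat F^\dagger\in\cC,\qquad
  \hat F=\hat F_1\otimes\ldots\otimes\hat F_n,
\end{equation}
for all bounded $\hat F_j$, which may change the local spaces. We exclude the
trivial class of all nonnegative operators. Examples are the closed cones
generated by the fully separable states, the states separable for a given
partition, the biseparable states, the PPT states, the PPT
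mixtures~\cite{pptmix}, and the states of bounded Schmidt number or
entanglement depth. The violation of $\cC$ is measured by
\begin{equation}
  \dist(\hat X)=\inf\{\|\hat X-\hat Y\|_1:\ \hat Y\in\cC\}.
\end{equation}
This function is convex and positively homogeneous. It does not grow under
products of local trace-nonincreasing completely positive maps, since these are
sums of maps \eqref{eq:filter} and contract the trace norm.

Now let each party hold one mode, and let all moments of the state $\rh$ be
finite. Denote by $\hat e_u$ the single-mode monomials
$\hat a^{\dagger k}\hat a^l$ with $k+l\leqslant d$, and put
$\hat e_{\vec u}=\hat e_{u_1}\otimes\ldots\otimes\hat e_{u_n}$. The matrix of
moments of level $d$,
\begin{equation}\label{eq:M}
  M_d(\rh)=\sum_{\vec u,\vec v}
  \langle\hat e^\dagger_{\vec v}\hat e_{\vec u}\rangle\,
  \ket{u_1,\ldots,u_n}\bra{v_1,\ldots,v_n},
\end{equation}
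is an unnormalized state of $n$ finite-dimensional systems. It encodes all
moments of order at most $2d$ in each mode. The conditions of Ref.~\cite{sv06}
state that the partial transpositions of all $M_d(\rh)$ are nonnegative.

Evaluating the mean values in the Fock basis gives
$M_d(\rh)=\sum_{\vec k}\hat F_{\vec k}\rh\hat F^\dagger_{\vec k}$, with the
finite-rank operators
$\hat F_{\vec k}=\bigotimes_j\sum_u\ket u\bra{k_j}\hat e_u$. Hence
\begin{equation}\label{eq:nec}
  \rh\in\cC\ \Rightarrow\ M_d(\rh)\in\cC,
\end{equation}
which for separability is the observation of Ref.~\cite{mphh}. To go back from
the matrix to the state, consider
\begin{equation}\label{eq:V}
  \hat V=\hat V_1\otimes\ldots\otimes\hat V_n,\qquad
  \hat V_j=\sum_u\ket{\phi_{ju}}\otimes\hat e_u,
\end{equation}
with arbitrary vectors $\ket{\phi_{ju}}$ in auxiliary spaces. Let $\tr'$ be the
trace over the original modes. Then
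$\tr'\hat V\rh\hat V^\dagger=\hat FM_d(\rh)\hat F^\dagger$ with
$\hat F_j\ket u=\ket{\phi_{ju}}$, so that
\begin{equation}\label{eq:back}
  M_d(\rh)\in\cC\ \Rightarrow\ \tr'\hat V\rh\hat V^\dagger\in\cC.
\end{equation}
No decomposition of $M_d(\rh)$ enters here, which removes the obstacle
mentioned above. We compare such operators in the seminorm
$\|\hat V\|_\varrho=(\tr\hat V\rh\hat V^\dagger)^{1/2}$. By the Cauchy-Schwarz
inequality,
\begin{equation}\label{eq:cont}
\begin{split}
  &\|\hat V\rh\hat V^\dagger-\hat V'\rh\hat V'^\dagger\|_1\\
  &\qquad\leqslant\|\hat V-\hat V'\|_\varrho
  \bigl(\|\hat V\|_\varrho+\|\hat V'\|_\varrho\bigr).
\end{split}
\end{equation}
We also need the expansion in displacement operators
$\hat D(\xi)=\exp(\xi\hat a^\dagger-\xi^*\hat a)$~\cite{cahill},
\begin{equation}\label{eq:weyl}
  \ket\phi\bra{\phi'}=\int\bra{\phi'}\hat D(-\xi)\ket\phi\,\hat D(\xi)\,
  \frac{d^2\xi}{\pi}.
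\end{equation}
It converges absolutely for Fock and coherent states.

Suppose that every single-mode quadrature
$\hat x=(\hat a_je^{-i\varphi}+\hat a_j^\dagger e^{i\varphi})/2$ obeys
Carleman's condition
\begin{equation}\label{eq:carleman}
  \sum_{k\geqslant1}\langle\hat x^{2k}\rangle^{-1/(2k)}=\infty,
\end{equation}
as it does when the homodyne distributions have exponential tails. \emph{Then,
for every class $\cC$,}
\begin{equation}\label{eq:complete}
  \rh\in\cC\ \Leftrightarrow\ M_d(\rh)\in\cC\ \text{for all}\ d.
\end{equation}

Only the implication from right to left remains to be shown. Fix $J$ and put
$\hat S=\sum_{k\leqslant J}\ket k\otimes\ket0\bra k$. We claim that
$\tr'\hat V\rh\hat V^\dagger\in\cC$ whenever each $\hat V_j$ equals $\hat S$ or
has the form \eqref{eq:V} for some $d$. We use induction on the number of
factors $\hat S$, starting from \eqref{eq:back}. Fix the factors $\hat V_i$
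with $i\neq j$, apply them to $\rh$, and trace out everything except mode $j$.
The resulting operator $\rh_j\geqslant0$ has quadrature moments
$\langle\hat x^{2k}\hat H\rangle\leqslant
\langle\hat x^{4k}\rangle^{1/2}\langle\hat H^2\rangle^{1/2}$, where
$\hat H=\bigotimes_{i\neq j}\hat V_i^\dagger\hat V_i$. The terms of
\eqref{eq:carleman} are nonincreasing, so those with even $k$ already have a
divergent sum. Hence $\rh_j$ obeys \eqref{eq:carleman} too.

For a measure on the line obeying Carleman's condition, the polynomials are
dense in $L^2$~\cite{schmuedgen}. Each $\hat D(\xi)$ is a bounded function of
one quadrature, and is thus a limit of polynomials in $\|\cdot\|_{\varrho_j}$.
By \eqref{eq:weyl} so is $\ket0\bra k$. Therefore $\hat S$ is a limit of
operators $\hat V_j$ of the form \eqref{eq:V}, and \eqref{eq:cont} completes
the induction step, since $\cC$ is closed. When all factors equal $\hat S$, the
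operator $\tr'\hat V\rh\hat V^\dagger$ is the truncation of $\rh$ to $J$
photons per mode. The limit $J\to\infty$ proves \eqref{eq:complete}.

We turn to the level that is needed. It depends on the tails of the Husimi
function $Q(\vec\alpha)=\pi^{-n}\bra{\vec\alpha}\rh\ket{\vec\alpha}$. Let $\cS$
be the set of states with
\begin{equation}\label{eq:tail}
  \int Q(\vec\alpha)\,e^{c\sum_j|\alpha_j|^s}d^{2n}\vec\alpha\leqslant B.
\end{equation}
Here $0<s\leqslant2$ and $c>0$, with $c<1$ if $s=2$, and $B$ is any number
larger than the value of the integral for the vacuum. For suitable $c$ and $B$,
Gaussian states satisfy this with $s=2$, and cubic phase states with $s=1$.
Define
\begin{align}
  \varepsilon_{\rm mat}(d)&=\sup_{\rh\in\cS}
  \{\dist(\rh):M_d(\rh)\in\cC\},\\
  \varepsilon_{\rm any}(d)&=\sup_{\rh\in\cS}
  \{\dist(\rh):M_d(\rh)\in M_d(\cS\cap\cC)\}.
\end{align}
The first number is the largest violation of $\cC$ that level $d$ of
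\eqref{eq:complete} can miss. The states in the second supremum are missed by
every criterion that uses the same moments, linear or not, even if the bound
\eqref{eq:tail} is known in advance. By \eqref{eq:nec},
$\varepsilon_{\rm any}\leqslant\varepsilon_{\rm mat}$.

Our main result is the following. \emph{For every class $\cC$, both
$\varepsilon=\varepsilon_{\rm mat}$ and $\varepsilon=\varepsilon_{\rm any}$
satisfy, as $d\to\infty$,}
\begin{equation}\label{eq:main}
  \ln\frac1{\varepsilon(d)}=
  \begin{cases}
    \Theta(d), & s=2,\\[1mm]
    [A_s+o(1)]\,c^2d^{\,s-1}, & 1<s<2,\\[1mm]
    \bigl[\frac1{2\pi}+o(1)\bigr]c^2\ln d, & s=1,\\[1mm]
    O(1), & 0<s<1,
  \end{cases}
\end{equation}
\emph{where}
\begin{equation}
  A_s=\frac1{b_s}\Bigl(\frac{s}{2s-2}\Bigr)^s,\qquad
  b_s=\frac{\sqrt\pi\,\Gamma(\frac s2)}{\Gamma(\frac{s+1}2)}.
\end{equation}
For $1\leqslant s<2$ the leading term is independent of $\cC$, $n$ and $B$. To
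this accuracy, genuine multipartite entanglement requires no higher moments
than a negative partial transposition does. For $s=1$, detecting every
violation of size $\varepsilon$ takes the level
$d=\varepsilon^{-2\pi/c^2+o(1)}$. The last line of \eqref{eq:main} carries the
phenomenon of Ref.~\cite{ma} over to all classes.

The proof starts from a classical question: up to which frequency $\tau$ can a
polynomial of degree $K$ follow $e^{i\tau x}$, if the error is weighted by
$e^{-\gamma|x|^s}$? Put
\begin{equation}
  \ell(t)=\Bigl(\frac{b_st}{2\gamma}\Bigr)^{1/s},\qquad
  T_\gamma(K)=\int_1^K\frac{dt}{\ell(t)}.
\end{equation}
Let $g(z)=\ln|z+\sqrt{z^2-1}|\geqslant0$ be the Green function of the
complement of $[-1,1]$, which vanishes on that interval. Since
$b_s=2\int_0^1y^{s-1}(1-y^2)^{-1/2}dy$, the substitution $y=\ell(t)/|x|$ and an
integration by parts give, for real $x$,
\begin{equation}\label{eq:green}
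  \int_0^\infty g\bigl(x/\ell(t)\bigr)\,dt=\gamma|x|^s.
\end{equation}
The $\ell(t)$ are Mhaskar-Rakhmanov-Saff numbers~\cite{ms}, and
\eqref{eq:green} is a case of the formula of Buyarov and Rakhmanov~\cite{br}.
The critical frequency is $T_\gamma(K)$. Thresholds of this kind are known in
weighted approximation~\cite{ganzburg}; we derive the two versions we need.
Below, $C$ denotes constants that are independent of $K$ and $d$ and may change
from line to line.

\emph{For $0<\delta<1$ there are $\theta>0$ and $m_0$ with the following
property. If $m_0\leqslant m\leqslant K$ are integers and
$|\tau|\leqslant(1-\delta)[T_\gamma(K)-T_\gamma(m)]$, then a polynomial
$P_\tau$ of degree at most $K$, continuous in $\tau$, satisfies for all real
$x$}
\begin{equation}\label{eq:approx}
  |e^{i\tau x}-P_\tau(x)|\leqslant
  \bigl[\exp(Ke^{-\theta m})-1\bigr]e^{\gamma|x|^s}.
\end{equation}
To see this, choose $h>0$ with $4\theta\equiv h-(1-\delta)\sinh h>0$. First let
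$|\tau|\ell\leqslant(1-\delta)m$ for some length $\ell$, and expand
$e^{i\tau x}$ in Chebyshev polynomials of $x/\ell$. The $j$th coefficient has
modulus at most $2|J_j(\tau\ell)|\leqslant2e^{|\tau|\ell\sinh h-jh}$, by a
shift of the contour in Bessel's integral. With $G=g(x/\ell)$, the $j$th term
is therefore bounded by $2e^{m(h-4\theta)+j(G-h)}$. If $G\leqslant h-2\theta$,
the terms with $j>m$ add up to at most $\theta^{-1}e^{m(G-4\theta)}$. If
$G>h-2\theta$, each term with $j\leqslant m$ is at most $2e^{m(G-2\theta)}$,
and so is $|e^{i\tau x}|=1$. In both cases the truncation at degree
$m\geqslant m_0$ has error at most $e^{m(G-\theta)}$.

In general we write $\tau=\sum_k\tau_k$, with $1\leqslant k\leqslant K/m$ and
$\tau_k$ proportional to $1/\ell(km)$. Since
$\sum_km/\ell(km)\geqslant T_\gamma(K)-T_\gamma(m)$, we have
$|\tau_k|\ell(km)\leqslant(1-\delta)m$. Let $P_\tau$ be the product of the
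truncated series for $e^{i\tau_kx}$ with $\ell=\ell(km)$. Its error is at most
$\prod_k(1+e^{m(G_k-\theta)})-1$, where $G_k=g(x/\ell(km))$. The integrand of
\eqref{eq:green} is nonincreasing, so $\sum_kmG_k\leqslant\gamma|x|^s$, and
\eqref{eq:approx} follows.

Above the critical frequency the opposite holds. \emph{For $0<\delta<1$ there is
a $C$ such that, for each $K$ and $\tau=(1+\delta)T_\gamma(K)+C$, some real
signed measure $\mu$ annihilates all polynomials of degree at most $K$ and
satisfies}
\begin{equation}\label{eq:mu}
\begin{gathered}
  \int d|\mu|\leqslant1,\qquad\int e^{\gamma|x|^s}d|\mu|\leqslant C,\\
  \int\cos(\tau x)\,d\mu\geqslant1-\delta.
\end{gathered}
\end{equation}
\emph{For $s<1$, where $T_\gamma(\infty)$ is finite, $K=\infty$ is allowed.}

Indeed, put $W(x)=1+\frac\delta2e^{\gamma(|x|^s-1)}$. It suffices to show that
no real polynomial $P$ of degree at most $K$ obeys
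$|P(x)-\cos\tau x|\leqslant(1-\delta)W(x)$ on the whole line. The Hahn-Banach
and Riesz theorems, applied in $C_0(\mathbb R)$ to the functions divided by
$W$, then give an annihilating measure with $\int W\,d|\mu|\leqslant1$ and
$\int\cos(\tau x)\,d\mu\geqslant1-\delta$.

Suppose that such a $P$ exists. If $K=\infty$, we replace $K$ in the next
estimate by a finite bound on the degree of $P$. The function
$U(z)=\int_0^Kg(z/\ell(t))\,dt$ is continuous, is harmonic outside
$[-\ell(K),\ell(K)]$, equals $\gamma|x|^s$ on this interval, and is
$K\ln|z|+O(1)$ at infinity. As $|P(x)|\leqslant3e^{\gamma|x|^s}$, the maximum
principle gives $\ln|P|\leqslant\ln3+U$ everywhere. For $|z|<1$ one has
$g(z)=|{\rm Im}\arccos z|\leqslant|{\rm Im}\,z|/\sqrt{1-|z|^2}$. We use this
for $t$ above a large constant, while the remaining $t$ contribute a bounded
amount. Thus
\begin{equation}
  \ln|P(e^{i\varphi})|\leqslant
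  C'+(1+\tfrac\delta2)\,T_\gamma(K)\,|\sin\varphi|,
\end{equation}
with $C'$ independent of $K$ and $\tau$. On $[-1,1]$ we have
$|P(x)-\cos\tau x|\leqslant1-\delta/2$. Hence $P(0)\geqslant\delta/2$, and $P$
changes sign between consecutive extrema of the cosine. With
$L=\lfloor\tau/\pi\rfloor$, its $k$th positive and $k$th negative zeros thus
have modulus below $k/L$, for $k\leqslant L$. Jensen's formula yields
\begin{equation}
  \ln\frac\delta2+2\ln\frac{L^L}{L!}\leqslant
  C'+\frac2\pi(1+\tfrac\delta2)\,T_\gamma(K).
\end{equation}
The left side is $2\tau/\pi-O(\ln\tau)$. This is a contradiction when the
constant $C$ in $\tau$ is large enough.

The two middle lines of \eqref{eq:main} can now be written as
\begin{equation}\label{eq:rd}
  \ln\frac1{\varepsilon(d)}=[1+o(1)]\,c\,r_d^s,\qquad
  r_d=\tfrac12T_{c/2}(d).
\end{equation}
For $1\leqslant s\leqslant2$, integration also gives $T_c(2d)=4r_d+O(1)$. For
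$s=2$, $r_d^2$ is of order $d$.

Let us first bound $\varepsilon_{\rm mat}$ from above. Let
$1\leqslant s\leqslant2$, $\rh\in\cS$ and $M_d(\rh)\in\cC$. We show that level
$d$ resolves the state inside any phase-space disc of radius close to $r_d$,
and then average over the position of the disc. For a function $f$ of at most
polynomial growth put
$\Op(f)=\pi^{-n}\int f(\vec z)\ket{\vec z}\bra{\vec z}\,d^{2n}\vec z$. This map
sends a polynomial to the corresponding antinormally ordered polynomial. Since
$\Op(f)$ is the compression of multiplication by $f$ under the isometry
$\ket\psi\mapsto\pi^{-n/2}\langle\vec z|\psi\rangle$,
\begin{equation}\label{eq:KS}
  \|\Op(f)\|_\varrho^2\leqslant\int|f|^2Q\,d^{2n}\vec z.
\end{equation}

Fix $\delta$, $\kappa>0$ and a constant $C_0$. Let $r$ be large,
$R=(1+\kappa)r$ and $m=\lceil C_0r^2\rceil$, and assume that $\ln d=O(r)$ and
\begin{equation}\label{eq:cond}
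  2R\leqslant(1-\delta)\bigl[T_{c/2}(d)-T_{c/2}(m)\bigr].
\end{equation}
For single-mode coherent states with $|\alpha-\beta|\leqslant r$, expand
$\ket\beta\bra\alpha$ by \eqref{eq:weyl}. The coefficient has modulus
$e^{-|\xi+\alpha-\beta|^2/2}$, so the region $|\xi|>R$ contributes at most
$2e^{-\kappa^2r^2/2}$ in operator norm. Because
$\hat D(\xi)=e^{|\xi|^2/2}\Op(e^{2i\,{\rm Im}\,\xi z^*})$, the rest is $\Op$ of
a function bounded by $2e^{R^2/2}$. In this function we replace each
exponential by $P_{2|\xi|}({\rm Im}(\xi z^*)/|\xi|)$ from \eqref{eq:approx},
with $\gamma=c/2$ and $K=d$. This defines a polynomial $\hat f_{\alpha\beta}$
in $\hat a$ and $\hat a^\dagger$ of degree at most $d$.

In a product over $n$ modes, the replacement changes the function by at most
\begin{equation}
  (2e^{R^2/2})^n\bigl[(1+\eta)^n-1\bigr]e^{\frac c2\sum_j|z_j|^s},
\end{equation}
where $\eta=\exp(de^{-\theta m})-1\leqslant e^{-\theta C_0r^2/2}$ for large
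$r$. Choose $\theta C_0>n(1+\kappa)^2+\kappa^2$. Then \eqref{eq:tail} and
\eqref{eq:KS} give
\begin{equation}\label{eq:window}
  \Bigl\|\bigotimes_j\hat f_{\alpha_j\beta_j}
  -\ket{\vec\beta}\bra{\vec\alpha}\Bigr\|_\varrho
  \leqslant Ce^{-\kappa^2r^2/2}
\end{equation}
whenever $|\alpha_j-\beta_j|\leqslant r$ for all $j$.

A single disc centered at the origin would lose a factor of two in the
exponent, since a tail of probability $e^{-cr^s}$ carries coherences of size
$e^{-cr^s/2}$. We therefore choose the centers at random, and weight each point
by the inverse of the probability that it is covered, as in unbiased
sampling~\cite{ht}. Let $\beta_1,\ldots,\beta_n$ be independent, with density
$\lambda^2e^{-\lambda|\beta|}/(2\pi)$, where $\lambda=csr^{s-1}$. Let
$q(\alpha)$ be the probability that $|\alpha-\beta|\leqslant r$, and put
\begin{equation}
  u_\beta(\alpha)=
  \begin{cases}
    1/q(\alpha), & |\alpha-\beta|\leqslant r,\ |\alpha|\leqslant2r,\\
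    0, & \text{otherwise}.
  \end{cases}
\end{equation}
With $y_+=\max(y,0)$ we have
\begin{equation}\label{eq:q}
\begin{split}
  q(\alpha)&\geqslant\tfrac12\lambda^2e^{-2\lambda-\lambda(|\alpha|-r)_+},\\
  1-q(\alpha)&\leqslant(1+\lambda r)\,e^{-\lambda(r-|\alpha|)_+}.
\end{split}
\end{equation}
The first bound holds because the disc of radius $r$ around $\alpha$ contains a
unit disc on which $|\beta|\leqslant(|\alpha|-r)_++2$. The second holds because
$|\beta|>y$ has probability $(1+\lambda y)e^{-\lambda y}$. By convexity,
$\lambda(|\alpha|-r)\leqslant c|\alpha|^s-cr^s$, and hence
\begin{equation}\label{eq:var}
  \frac1{q(\alpha)}-1\leqslant\eta'e^{c|\alpha|^s},\qquad
  \eta'=e^{-cr^s+o(r^s)}.
\end{equation}

Consider the local filter $\hat F_{\vec\beta}=\Op(u)$, where
$u(\vec\alpha)=\prod_ju_{\beta_j}(\alpha_j)$. By \eqref{eq:q}, both $\sup u$
and $\int u$ are at most $e^{C_1r^s}$, with $C_1$ depending only on $n$, $c$
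and $s$. The operators
\begin{equation}
  \hat V_j=\int u_{\beta_j}(\alpha)\,\ket\alpha\otimes\hat f_{\alpha\beta_j}\,
  \frac{d^2\alpha}\pi
\end{equation}
have the form \eqref{eq:V}. By \eqref{eq:window}, their product differs from
$\hat V'=\hat F_{\vec\beta}\otimes\ket{\vec\beta}$ by at most
$Ce^{C_1r^s-\kappa^2r^2/2}$ in $\|\cdot\|_\varrho$. From \eqref{eq:back} and
\eqref{eq:cont} we obtain, for every $\vec\beta$,
\begin{equation}\label{eq:each}
  \dist(\hat F_{\vec\beta}\rh\hat F_{\vec\beta})\leqslant
  Ce^{2C_1r^s-\kappa^2r^2/2}\leqslant e^{-cr^s}.
\end{equation}
For large $r$ the last step holds with any $\kappa$ if $s<2$, and with
$\kappa^2>4C_1+2c$ if $s=2$.

The mean $\mathbb Eu$ over $\vec\beta$ is the indicator function of the set
$\max_j|\alpha_j|\leqslant2r$. With $\hat F=\Op(\mathbb Eu)$,
\begin{equation}
  \mathbb E\,\hat F_{\vec\beta}\rh\hat F_{\vec\beta}=\hat F\rh\hat F
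  +\mathbb E\,(\hat F_{\vec\beta}-\hat F)\rh(\hat F_{\vec\beta}-\hat F).
\end{equation}
By \eqref{eq:KS},
$\|1-\hat F\|_\varrho^2\leqslant Be^{-c(2r)^s}\leqslant Be^{-2cr^s}$, so the
first term is within $2\sqrt B\,e^{-cr^s}$ of $\rh$. The variance of
$u(\vec\alpha)$ is at most $\prod_jq(\alpha_j)^{-1}-1$. By \eqref{eq:KS} and
\eqref{eq:var}, the second term, which is nonnegative, has trace at most
$B[(1+\eta')^n-1]$. The convexity of $\dist$ and \eqref{eq:each} now give
\begin{equation}\label{eq:upper}
  \varepsilon_{\rm mat}(d)\leqslant e^{-cr^s+o(r^s)}.
\end{equation}

It remains to choose $r$. For $1\leqslant s<2$ we have $T_{c/2}(m)=o(r)$. Thus
$\kappa=\delta<1/3$ and $r=(1-3\delta)r_d$ satisfy \eqref{eq:cond} for large
$d$, and $\ln d=O(r)$. As $\delta$ is arbitrary,
$\ln(1/\varepsilon_{\rm mat})\geqslant[1-o(1)]cr_d^s$. For $s=2$ we have
$T_{c/2}(m)=O(r)$, so a small fixed multiple of $r_d$ is admissible. Then
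$\varepsilon_{\rm mat}(d)$ decays at least exponentially.

Let us now bound $\varepsilon_{\rm any}$ from below, for all $0<s\leqslant2$.
As in Refs.~\cite{aharonov,ma}, we hide the relative phase of distant wave
packets from the moments. For $s\geqslant1$ the tail bound forbids the compactly
supported packets used there, so we use randomly displaced coherent states.

Since $\cC$ is closed, convex and nontrivial, some pure state $\ket\psi$ with
finite local ranks lies outside it. Choose one with the smallest sum of local
ranks, and put $\Delta=\dist(\ket\psi\bra\psi)>0$. It is not a product state,
so one party, say the first, has rank $J\geqslant2$, and
\begin{equation}
  \ket\psi=\sum_{k=1}^J\ket k\ket{\phi_k}=\ket{\psi_+}+\ket{\psi_-},
\end{equation}
where $\ket{\psi_+}$ is the term $k=1$. By minimality, both
$\ket{\psi_\pm}\bra{\psi_\pm}$ belong to $\cC$. After local isometries, the
$\ket{\phi_k}$ are finite superpositions of Fock states of the modes
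$2,\ldots,n$, in none of which mode 2 is empty.

Fix $\gamma>c$, or $\gamma>c/(1-c)$ if $s=2$. Take $\tau$ and $\mu$ from
\eqref{eq:mu} with $K=2d$, or with $K=\infty$ if $s<1$, and write
$d\mu=\varsigma\,d|\mu|$ with $\varsigma=\pm1$. For a constant $\Lambda$ put
$\zeta_k=\pm\tau/4+ik\Lambda$, with the upper sign for $k=1$ only. Let
$\ket{\Psi_\pm(p)}$ be the image of $\ket{\psi_\pm}$ under the local map
\begin{equation}\label{eq:encode}
  \ket k\mapsto\hat D(ip)\ket{\zeta_k}
  =e^{\pm i\tau p/2}\hat D(\zeta_k)\ket{ip},
\end{equation}
where $p$ is real and $\ket{\zeta_k}$, $\ket{ip}$ are coherent states of
mode~1. With $\ket\Psi=\ket{\Psi_+}+\varsigma\ket{\Psi_-}$, define
\begin{equation}
\begin{split}
  \hat X&=\int\ket\Psi\bra\Psi\,d|\mu|(p),\\
  \hat Y&=\int\bigl(\ket{\Psi_+}\bra{\Psi_+}+\ket{\Psi_-}\bra{\Psi_-}\bigr)
  \,d|\mu|(p).
\end{split}
\end{equation}
Then $\hat Y\in\cC$ and
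$\hat X-\hat Y=\int(\ket{\Psi_+}\bra{\Psi_-}+{\rm H.c.})\,d\mu$. The
displacement replaces $\hat a_1$ by $\hat a_1+ip$, so
$\bra{\Psi_-}\hat e^\dagger_{\vec v}\hat e_{\vec u}\ket{\Psi_+}$ is a
polynomial of degree at most $2d$ in $p$. Therefore $M_d(\hat X)=M_d(\hat Y)$,
and in particular $\tr\hat X=\tr\hat Y$.

Our choice of $\gamma$, and then the subadditivity of $y^{s/2}$, give
\begin{equation}
\begin{split}
  \int e^{c|z|^s-|z-\zeta_k-ip|^2}d^2z
  &\leqslant Ce^{\gamma|\tau/4+ip|^s}\\
  &\leqslant Ce^{\gamma(\tau/4)^s+\gamma|p|^s}.
\end{split}
\end{equation}
We apply the Cauchy-Schwarz inequality to the sum over $k$ and use
\eqref{eq:mu}. The integrals \eqref{eq:tail} for $\hat X$ and $\hat Y$ are then
at most $Ce^{\gamma(\tau/4)^s}$, the other modes contributing a constant
factor. Let $w=w_0e^{-\gamma(\tau/4)^s}$. For a small $w_0>0$ independent of
$d$, the state
\begin{equation}
  \rh=w\hat X+(1-w\tr\hat X)\ket{\vec0}\bra{\vec0}
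\end{equation}
lies in $\cS$. Replacing $\hat X$ by $\hat Y$ gives a state in $\cS\cap\cC$
with the same matrix $M_d$.

To bound $\dist(\rh)$, we extract $\ket\psi$ by local operations. Projecting
mode 2 off its vacuum leaves $w\hat X$. Let $\hat\Pi$ be the spectral projector
of $(\hat a_1-\hat a_1^\dagger)/(2i)$ for the interval
$[-\Lambda/2,\Lambda/2)$. The operator
$\hat G=\sum_k\ket k\otimes\hat\Pi\hat D(-\zeta_k)$ is a contraction, since the
projectors $\hat D(\zeta_k)\hat\Pi\hat D(-\zeta_k)$ are mutually orthogonal.
Consequently
\begin{equation}
  \bigl\|\hat G\hat D(\zeta_k)\ket{ip}-\ket k\ket{ip}\bigr\|^2
  \leqslant2-2\bra{ip}\hat\Pi\ket{ip}.
\end{equation}
By the tail bound in \eqref{eq:mu}, the $|\mu|$-integral of the right side
tends to zero as $\Lambda\to\infty$, uniformly in $d$. We apply $\hat G$ and
trace out its second factor. By \eqref{eq:encode}, and up to an error that
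vanishes in this limit, $\hat X$ becomes the $|\mu|$-integral of the projectors
onto $\ket{\psi_+}+\varsigma e^{-i\tau p}\ket{\psi_-}$. From \eqref{eq:mu},
\begin{equation}
  \int|1-\varsigma e^{-i\tau p}|^2\,d|\mu|\leqslant2\delta,
\end{equation}
so that operator is within $2\sqrt{2\delta}+\delta$ of $\ket\psi\bra\psi$. For
any sufficiently small $\delta$ we can thus fix $\Lambda$ so that the total
error is at most $\Delta/2$. Then $\dist(\rh)\geqslant w\Delta/2$, that is,
\begin{equation}\label{eq:lower}
  \ln\frac1{\varepsilon_{\rm any}(d)}\leqslant
  \gamma\Bigl[\frac{(1+\delta)T_\gamma(K)+C}4\Bigr]^s+C.
\end{equation}
For $s<1$ the right side is a constant, and for $s=2$ it is $O(d)$. For
$1\leqslant s<2$ we divide by $cr_d^s$, let $d\to\infty$, and then let
$\delta\to0$ and $\gamma\to c$. Since $T_c(2d)=4r_d+O(1)$, the ratio tends to
one. Together with \eqref{eq:upper} and
$\varepsilon_{\rm any}\leqslant\varepsilon_{\rm mat}$, this proves
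\eqref{eq:main}.

As a first example, take a state with at most $J$ photons per mode. On its
support, $\ket0\bra k$ coincides with the polynomial
$\prod_{i=1}^{J-k}(1-\hat N/i)\,\hat a^k/\sqrt{k!}$, where
$\hat N=\hat a^\dagger\hat a$. By \eqref{eq:nec} and \eqref{eq:back}, the state
and its matrix $M_{2J}$ belong to the same classes. Thus a PPT entangled state
of two qutrits~\cite{bound}, placed on the lowest Fock levels, has a PPT
entangled matrix $M_4$. Some positive map detects this matrix~\cite{horodecki},
which gives an example of the kind sought in Ref.~\cite{mphh}. By
\eqref{eq:complete}, a finite level also detects each bound entangled Gaussian
state~\cite{werner}, and certifies the genuine multipartite entanglement of
each Gaussian state covered by Ref.~\cite{gaussgme}.

Our second example shows that \eqref{eq:complete} can fail even when the moments
contain full information about the state. For $j\geqslant1$ put $N_j=4^{j+2}$,
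and let
\begin{equation}
\begin{gathered}
  \Phi(z)=\prod_{j\geqslant1}\Bigl(1-\frac z{N_j}\Bigr),\qquad
  p_j=\frac{4^{-5j}}{y_j^2},\\
  y_j=N_j|\Phi'(N_j)|=\prod_{i\neq j}|1-4^{j-i}|.
\end{gathered}
\end{equation}
In the Fock basis, let $\hat\nu=\sum_jp_j\ket{N_j}\bra{N_j}$,
$\hat\nu'=\hat\nu+\ket0\bra0+\ket{16}\bra{16}$ and
$\ket\chi=\ket{0,0}+\ket{16,1}$. Consider the two-mode state
\begin{equation}\label{eq:example}
  \rh\propto2\ket\chi\bra\chi
  +\hat\nu'\otimes\bigl(\ket0\bra0+\ket1\bra1\bigr).
\end{equation}
Its moments are finite, because $y_j\geqslant\frac23\prod_{i<j}(4^{j-i}-1)$.
Its partial transposition is negative on $\ket{0,1}-\ket{16,0}$. \emph{No other
state has the same moments, and yet all minors of Refs.~\cite{sv05,sv06} are
nonnegative.}

Let $\hat\sigma$ be a state with the same moments. From
$\langle\hat N(\hat N-1)\rangle=0$ in mode 2, that mode is confined to the
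levels 0 and 1. On these levels every operator $\hat O$ is the compression of a
polynomial. In mode 1, the polynomials
$\Phi_J(z)=z(z-16)\prod_{j\leqslant J}(1-z/N_j)$ satisfy
\begin{equation}\label{eq:PhiJ}
  \langle\Phi_J(\hat N)^2\rangle\leqslant C\sum_{j>J}p_jN_j^4y_j^2
  \longrightarrow0.
\end{equation}
By Fatou's lemma, mode 1 of $\hat\sigma$ is supported on the levels
$Z=\{0,4^2,4^3,\ldots\}$. Each positive difference of elements of $Z$ occurs
only once. Hence the moments $\langle\hat a^k\otimes\hat O\rangle$ fix all
off-diagonal blocks $\bra{z}\hat\sigma\ket{z'}$, $z,z'\in Z$. For the diagonal
block at $z$, use the polynomial $[\Phi_J(\hat N)/(\hat N-z)]^2\otimes\hat O$.
By \eqref{eq:PhiJ}, the contribution of the levels other than $z$ to its mean
value vanishes as $J\to\infty$, while its coefficient at $z$ has a nonzero
limit. Thus $\hat\sigma=\rh$.

To treat the minors, note that $\Phi$ outgrows every polynomial $P$ on the
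circles $|z|=2N_j$. The residue theorem gives
$P(z)/\Phi(z)=\sum_jP(N_j)/[\Phi'(N_j)(z-N_j)]$. For $z=0$ and $z=16$ this
implies $|P(z)|\leqslant\frac43\sum_j|P(N_j)|/y_j$, and by the Cauchy-Schwarz
inequality
\begin{equation}\label{eq:interp}
  |P(z)|^2\leqslant\sum_j4^{6j}p_j|P(N_j)|^2.
\end{equation}
Any single-mode polynomial $\hat f$ is a sum of terms
$\hat a^{\dagger k}P(\hat N)$ and $\hat a^kP(\hat N)$, one for each change of
the photon number. These terms are orthogonal with respect to $\|\cdot\|_\nu$.
We have $\binom{N_j+k}k\geqslant4^{8j}$ for $k\geqslant8$, and
$\binom{N_j}k\geqslant4^{8j}\binom{16}k$ for $8\leqslant k\leqslant16$. As
$4^{8j}\geqslant16\cdot4^{6j}$, applying \eqref{eq:interp} term by term gives
\begin{equation}
\begin{split}
  \sum_{k\geqslant8}|\bra k\hat f\ket0|^2&\leqslant\tfrac1{16}\|\hat f\|_\nu^2,\\
  \sum_{k<8}|\bra k\hat f\ket{16}|^2&\leqslant\tfrac1{16}\|\hat f\|_\nu^2.
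\end{split}
\end{equation}
Splitting the sum over intermediate Fock states at $k=8$, we find for any two
polynomials
\begin{equation}\label{eq:cross}
\begin{split}
  4|\bra0\hat f^\dagger\hat f'\ket{16}|
  &\leqslant\|\hat f\|_\nu\|\hat f'\ket{16}\|+\|\hat f\ket0\|\,\|\hat f'\|_\nu\\
  &\leqslant\|\hat f\|_{\nu'}^2+\|\hat f'\|_{\nu'}^2.
\end{split}
\end{equation}
For a two-mode polynomial $\hat h$, the matrix elements
$\hat f_l=\bra l\hat h\ket1$ and $\hat f'_l=\bra l\hat h\ket0$ in mode 2 are
polynomials in mode 1. The mean value of $\hat h^\dagger\hat h$ in the partial
transposition of the right side of \eqref{eq:example} is at least
\begin{equation}
  \sum_l\Bigl(\|\hat f_l\|_{\nu'}^2+\|\hat f'_l\|_{\nu'}^2
  -4|\bra0\hat f_l^\dagger\hat f'_l\ket{16}|\Bigr).
\end{equation}
This is nonnegative by \eqref{eq:cross}, and hence so are all the minors.

Let us add a remark on the use of the conditions \eqref{eq:complete}. The
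entries of $M_d$ are combinations of normally ordered moments, which are
accessible by homodyne correlation measurements~\cite{svmeas}. Testing
$M_d\in\cC$ is a finite-dimensional problem. It is an eigenvalue problem for
PPT, a semidefinite program for PPT mixtures~\cite{pptmix}, and a complete
sequence of such programs for full separability~\cite{dps}. By \eqref{eq:nec},
a violation is conclusive without any knowledge of the tails, which enter only
in the guarantee that a violation will be found. Our bounds concern exact
moments. They do not address the number of measurements or the cost of the
finite-dimensional test.

In conclusion, we have shown that under Carleman's condition the matrices of
moments decide membership in every convex class of multipartite separability,
and that moment determinacy alone does not suffice. For tails
$\exp(-c|\alpha|^s)$ with $1\leqslant s<2$ we have found the exact leading
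exponent of convergence. It is the same for all classes, and no other criterion
based on the same moments has a better one. For Gaussian tails the convergence
is exponential in the level, and the exact constant remains open.

\begin{thebibliography}{99}

\bibitem{review} S. L. Braunstein and P. van Loock, Rev. Mod. Phys.
\textbf{77}, 513 (2005).

\bibitem{simon} R. Simon, Phys. Rev. Lett. \textbf{84}, 2726 (2000);
L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett.
\textbf{84}, 2722 (2000).

\bibitem{werner} R. F. Werner and M. M. Wolf, Phys. Rev. Lett. \textbf{86},
3658 (2001).

\bibitem{lesk} O. Leskovjanov\'a, K. Baksov\'a, J. Provazn\'ik,
L. Mi\v{s}ta, Jr., and N. Friis, arXiv:2605.28404.

\bibitem{gaussgme} Y. Yang \textit{et al.}, arXiv:2609.10984; E. Shchukin and
P. van Loock, arXiv:2609.36336.

\bibitem{gme} R. Y. Teh and M. D. Reid, Phys. Rev. A \textbf{90}, 062337
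(2014); E. Shchukin and P. van Loock, Phys. Rev. A \textbf{92}, 042328 (2015).

\bibitem{sv05} E. Shchukin and W. Vogel, Phys. Rev. Lett. \textbf{95}, 230502
(2005); see also A. Miranowicz and M. Piani, arXiv:quant-ph/0603239.

\bibitem{sv06} E. Shchukin and W. Vogel, \textit{Multipartite
continuous-variable entanglement}, arXiv preprint (May 2006); Phys. Rev. A
\textbf{74}, 030302(R) (2006).

\bibitem{mphh} A. Miranowicz, M. Piani, P. Horodecki, and R. Horodecki, Phys.
Rev. A \textbf{80}, 052303 (2009), Secs. II, III and V.

\bibitem{keyl} M. Keyl, J. Kiukas, and R. F. Werner, arXiv:1503.04086.

\bibitem{aharonov} Y. Aharonov, H. Pendleton, and A. Petersen, Int. J. Theor.
Phys. \textbf{2}, 213 (1969).

\bibitem{ma} S. Ma, arXiv:2612.28800.

\bibitem{pptmix} B. Jungnitsch, T. Moroder, and O. G\"uhne, Phys. Rev. Lett.
\textbf{106}, 190502 (2011).

\bibitem{cahill} K. E. Cahill and R. J. Glauber, Phys. Rev. \textbf{177}, 1857
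(1969).

\bibitem{schmuedgen} K. Schm\"udgen, \textit{The Moment Problem} (Springer,
Cham, 2017).

\bibitem{ms} H. N. Mhaskar and E. B. Saff, Trans. Amer. Math. Soc.
\textbf{285}, 203 (1984).

\bibitem{br} V. S. Buyarov and E. A. Rakhmanov, Sb. Math. \textbf{190}, 791
(1999).

\bibitem{ganzburg} M. I. Ganzburg, Mem. Amer. Math. Soc. \textbf{192}, no. 897
(2008); D. S. Lubinsky, Surv. Approx. Theory \textbf{3}, 1 (2007).

\bibitem{ht} D. G. Horvitz and D. J. Thompson, J. Amer. Statist. Assoc.
\textbf{47}, 663 (1952).

\bibitem{bound} P. Horodecki, Phys. Lett. A \textbf{232}, 333 (1997).

\bibitem{horodecki} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A
\textbf{223}, 1 (1996).

\bibitem{svmeas} E. Shchukin and W. Vogel, Phys. Rev. Lett. \textbf{96}, 200403
(2006).

\bibitem{dps} A. C. Doherty, P. A. Parrilo, and F. M. Spedalieri, Phys. Rev. A
\textbf{71}, 032333 (2005).

\end{thebibliography}

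\end{document}
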